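\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\spd}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large self-similar Muskat solutions]{Large self-similar solutions of the Muskat equation in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct self-similar solutions of the two-phase Muskat equation in $\R^{n+1}$, $n\ge2$, which start from a circular cone, are real analytic graphs for positive times, and have any prescribed Lipschitz constant. So far only nearly flat solutions of this kind were known.

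The solutions lie on an unbounded continuum along which the interface cannot overturn. Either the continuum reaches every circular cone, or the slope concentrates at the axis; the second possibility is not excluded here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{ggnp} Garc\'ia-Ju\'arez, G\'omez-Serrano, Nguyen and Pausader found self-similar solutions of the planar Muskat equation emanating from corners of small slope, and they followed this branch numerically to large slopes. Na \cite{na} obtained self-similar solutions in three dimensions for circular cones of small slope, and Wan and Yang \cite{wy} treated small cones under surface tension. These proofs perturb the flat interface.

The global theory in three dimensions requires either a moderate slope and sublinear growth \cite{cam} or smallness in $\dot H^2$ \cite{gl}, and hence does not apply to cones. For steep interfaces there is no comparison principle, and already in the plane a graph can overturn \cite{turn}.

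Now, let $n\ge 2$ and let two fluids of equal viscosity be separated by the graph of $f(\cdot,t):\R^n\to\R$, the heavier one lying below. With the density jump normalized to $2$, Darcy's law leads to the equation, cf.\ \cite{cg1},
\begin{equation}\label{1.1}
\dot f(x)=\int\spd{K_f(x,\xi)}{\delta Df}\,d\xi,\qquad
K_f=\frac{c_n\,(x-\xi)}{(\abs{x-\xi}^2+\abs{\delta f}^2)^{\frac{n+1}2}},
\end{equation}
where $\delta\varphi=\varphi(x)-\varphi(\xi)$, $c_n=2/\abs{S^n}$, and integrals are principal values at $\xi=x$ and at infinity. If $f$ is asymptotic to a circular cone, the integral diverges by a quantity independent of $x$, i.e., by a vertical translation. One therefore works with the equation for $Df$, as in \cite{ggnp}, or, equivalently, in the frame in which $f(0,t)=0$. For radial $k=k(r)$, $r=\abs x$, with $k(0)=0$, the function
\begin{equation}\label{1.2}
f(x,t)=t\,k(x/t)
\end{equation}
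is a solution in this sense if and only if
\begin{equation}\label{1.3}
k-rk'=\mc M(k)\equiv\int\big\{\spd{K_k(x,\xi)}{\delta Dk}+\spd{K_k(0,\xi)}{Dk(\xi)}\big\}\,d\xi .
\end{equation}
If $k'$ tends to $s$ at infinity, then $f(\cdot,0)$ is the cone $s\abs x$.

\begin{thm}\label{T1}
Let $n\ge2$. There is a set $\mc C$ of radial, real analytic solutions of \eqref{1.3}, connected in the norm $\sup\abs{Dk}$ and containing $k=0$, with the following properties.
\begin{enumerate}
\item[(i)] Every $0\ne k\in\mc C$ satisfies $k'=s+O(r^{-1}\log r)$ at infinity with $s=s(k)>0$.
\item[(ii)] The quantity $\sup_{r>0}\abs{k(r)}/r$ is unbounded on $\mc C$. In particular, for every $L>0$ there is a solution \eqref{1.2} which starts from a circular cone and satisfies $\sup\abs{Df(\cdot,t)}=L$ for all $t>0$.
\item[(iii)] If $k\in\mc C$ and $s(k)\le S$, then $\abs{k'}+\abs{k''}\le c(n,S,\epsilon)$ in $\{r\ge\epsilon\}$ for every $\epsilon>0$.
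\item[(iv)] Either every $s>0$ is attained on $\mc C$, or there are $k_j\in\mc C$ with bounded $s(k_j)$ and radii $r_j\to0$ such that $\abs{k_j(r_j)}/r_j\to\infty$.
\end{enumerate}
\end{thm}

The proof rests on a sign condition: in similarity variables both fluids move towards the axis. This condition persists along the continuum, and it rules out vertical tangents, since Hopf's lemma gives incompatible inequalities on the two sides of the interface. The use of a nodal property along a global branch is familiar from water waves \cite{at}, and large forward self-similar solutions of the Navier--Stokes equations were obtained by degree theory in \cite{js}.

Let us stress what is not proved: it is the Lipschitz constant of the solution that we prescribe, not the slope of the initial cone. We expect the first alternative in (iv) to hold, which would follow from an a priori bound $\abs k\le c(S)\,r$ near the axis.

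\section{The Fredholm operator}\label{S2}

Fix $p=4n$ and $\alpha=\frac14$. Let $E$ be the Banach space of radial functions $k\in W^{2,p}_{\mathrm{loc}}(\R^n)$ with $k(0)=0$ and
\begin{equation}
\norm k=\norm{(1+r)k''}_p<\infty,
\end{equation}
where $\norm\cdot_p$ is the norm of $L^p(\R^n)$, and let $E_0$ be the space of radial vector fields in $L^p(\R^n)$. By H\"older's inequality $k''\in L^1(0,\infty)$, so that $s(k)=\lim_{r\to\infty}k'$ is a bounded linear functional. Hardy's inequalities yield
\begin{equation}
\norm{D^2k}_p\le c\norm{k''}_p,\qquad \norm{k'-s}_p\le c\norm k .
\end{equation}
Thus $Dk$ belongs to the space $C^{3/4}(\R^n)$ of bounded H\"older functions, the map $k\mapsto Dk$ is compact from $E$ into $C^\alpha(\R^n)$, and, writing $Dk=s\frac xr+(k'-s)\frac xr$ if $\abs z\ge1$, we obtain
\begin{equation}\label{2.3}
\norm{Dk(\cdot+z)-Dk}_p\le c\norm k\min(\abs z,\abs z^{1/4}).
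\end{equation}

We abbreviate $K=K_k$ and let $K_0$ be the kernel in which $\delta k$ has been replaced by $\spd{Dk(x)}{x-\xi}$. The radial field $U(x)=-\int K\,d\xi$ satisfies
\begin{equation}\label{2.4}
\abs U\le c\log(2+r),\qquad c=c(\norm{Dk}_{C^\alpha}),
\end{equation}
as one sees by subtracting the odd kernels $K_0$ in $\{\abs{x-\xi}<1\}$ and $K(0,\xi)$ in $\{\abs\xi>2r+2\}$.

Let $\mc F(k)$ be the gradient of $rk'-k+\mc M(k)$. Since this function vanishes at the origin, \eqref{1.3} is equivalent to $\mc F(k)=0$. Differentiating at fixed $x-\xi$ we find
\begin{equation}\label{2.5}
\mc F(k)_j=\mc Lk_j+Q_j,\qquad \mc Lh=\spd{x-U}{Dh}-\int\spd K{Dh(\xi)}\,d\xi,
\end{equation}
where $k_j=D_jk$ and
\begin{equation}
Q_j=-(n+1)\int\spd K{\delta Dk}\,\frac{\delta k\;\delta k_j}{\abs{x-\xi}^2+\abs{\delta k}^2}\,d\xi .
\end{equation}
If $K$ is replaced by $K_0$, then $\mc L$ becomes an operator $\mc L_0$ with symbol
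\begin{equation}\label{2.7}
i\spd{x-U}\eta-\frac{\sqrt{(1+\abs{Dk}^2)\abs\eta^2-\spd{Dk}\eta^2}}{1+\abs{Dk}^2},
\end{equation}
which is elliptic of order one.

\begin{lem}\label{L2.1}
$\mc F:E\to E_0$ is a smooth Fredholm map of index $1$, and $(\mc F,s)$ is a diffeomorphism near $k=0$.
\end{lem}

\begin{proof}
If $a:\R^n\to\R^m$ is Lipschitz and $\varphi$ is smooth and even, then the kernel $(x-\xi)\abs{x-\xi}^{-n-1}\varphi(\delta a/\abs{x-\xi})$ defines a bounded operator in $L^p$, with a bound depending only on $n,p,\varphi$ and the Lipschitz constant, see \cite{cmm,cdm}. This applies to $K$ and to all its variations, hence the integral operator in \eqref{2.5} depends smoothly on $Dk\in L^\infty$. The variations of $U$ in directions $v$ obey \eqref{2.4}, and the integrands of $Q$ and of its variations are bounded by
\[
c\,\abs{\delta Dk}\min(1,\abs{x-\xi}^\alpha)\,\abs{x-\xi}^{-n-1},
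\]
in both cases with a factor $\norm{Dv}_{C^\alpha}$ for each variation. In view of \eqref{2.3} and Minkowski's inequality, $\mc F$ is smooth, and $D\mc F(k)v$ differs from $\mc LDv$ by a compact operator.

We have $\spd{x-U}{Dv_j}=(r-U^r)v''x_j/r$, where $U^r$ is the radial component. For large $R$ this implies
\[
\norm{rv''}_{L^p(r>R)}\le 2\norm{\mc LDv}_p+c\norm{v''}_p
\]
with $c$ independent of $R$, so that the part of the last norm in $\{r>R\}$ can be absorbed. In $\{r<R\}$ we use the $L^p$-estimate for $\mc L_0$, obtained by freezing coefficients; the errors due to the cut-off and to the weakly singular kernel $K-K_0$ are compact. Hence $\norm v\le c\norm{D\mc F(k)v}_p+\norm{Tv}$ with a compact operator $T$. Thus $D\mc F(k)$ is semi-Fredholm, and its index does not depend on $k$.

At $k=0$ there holds $\mc L=\spd xD-\varLambda$, $\varLambda=\sqrt{-\Delta}$. For $G\in E_0\cap W^{1,p}$ the radial field
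\[
h(x)=-\int_1^\infty\big(e^{-(t-1)\varLambda}G\big)(tx)\,\frac{dt}t
\]
lies in $W^{1,p}$, since the integrand has norm $O(t^{-5/4})$, and it solves $\mc Lh=G$. Then $\spd xD h\in L^p$, i.e., $h=Dv$ with $v\in E$. The range of $D\mc F(0)$ is therefore dense, and hence equal to $E_0$. If $\mc LDv=0$, then $Dv(x/t)$ is a bounded solution of $\dot h+\varLambda h=0$ with initial value $s(v)\frac xr$, so that $Dv=s(v)e^{-\varLambda}\frac xr$. Conversely, this formula defines an element of the kernel for every value of $s$, because $D\frac xr\in L^1+L^p$. Thus $(D\mc F(0),s)$ is an isomorphism.
\end{proof}

From now on a \emph{solution} is a zero of $\mc F$ in $E$.

\begin{lem}\label{L2.2}
Solutions belong to $C^{2,\alpha}(B_R)$ for every $R$, with a bound depending on $R$ and $\norm k$.
\end{lem}

\begin{proof}
Since $Dk\in C^{3/4}$, the functions $U$ and $Q_j$ are locally of class $C^{1/2}$. The kernel $K-K_0$ is $O(\abs{x-\xi}^{3/4-n})$, and if $x$ is moved by $t<\frac12\abs{x-\xi}$, it changes by $O(t^{3/4}\abs{x-\xi}^{-n})$. Hence it maps $L^p$ into $C^{1/2}_{\mathrm{loc}}$. It follows that $\mc L_0k_j\in C^{1/2}_{\mathrm{loc}}$, and the Schauder theory for elliptic symbols that are H\"older continuous in $x$ applies, cf.\ \cite[\S2.2]{tay}.
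\end{proof}

\section{The admissible solutions}\label{S3}

Let $k$ be a solution, $\varGamma$ its graph, and $\varOmega_+$, $\varOmega_-$ the domains above and below $\varGamma$. We write $X=(x,y)$, $\varXi=(\xi,k(\xi))$, and $e$ for the vertical unit vector. Rotationally symmetric objects are identified with their traces in the meridian plane $\{(r,y)\}$. The trace of $\varGamma$ is a curve $\gamma$ with tangent $\tau=(\cos\theta,\sin\theta)$, $\abs\theta<\frac\pi2$, upper normal $N$ and curvature $\kappa=\partial_\tau\theta$.

The pressure $\varPi$ and the velocity $u=(u^r,u^y)$ are defined by
\begin{equation}
\begin{aligned}
D\varPi&=c_n\int\Big\{\frac{X-\varXi}{\abs{X-\varXi}^{n+1}}+\frac{\varXi}{\abs\varXi^{n+1}}1_{\{\abs\xi>1\}}\Big\}d\xi+be,\\
u&=2\cdot1_{\varOmega_+}e-D\varPi .
\end{aligned}
\end{equation}
Thus $\varPi$ is a single layer potential with $\Delta\varPi=2D_y1_{\varOmega_+}$, the field $u$ is divergence free, and its traces satisfy $u_+-u_-=2\sin\theta\,\tau$. We choose $b$ such that $u(0)=0$. The mean of the traces of $u^r$ is $U^r$, and the proof of \eqref{2.4} gives
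\begin{equation}\label{3.2}
\abs u\le c(\norm k)\log(2+\abs X).
\end{equation}
Up to a constant, $D\varPi$ is therefore given by second order Riesz transforms of $2\cdot 1_{\varOmega_+}$, whence
\begin{equation}\label{3.3}
\norm u_{BMO(\R^{n+1})}+\norm{D\varPi}_{BMO(\R^{n+1})}\le c(n).
\end{equation}
By Gauss' formula for the solid angle,
\begin{equation}\label{3.4}
\int\frac{\delta k-\spd{x-\xi}{Dk(\xi)}}{\abs{X-\varXi}^{n+1}}\,d\xi,\qquad X\in\varGamma,
\end{equation}
depends only on $s(k)$, and it vanishes if $s(k)=0$. Hence $\mc M(k)=\spd{u_\pm}{(-Dk,1)}$, and \eqref{1.3} says that the field
\begin{equation}
g=X-u
\end{equation}
is tangent to $\varGamma$:
\begin{equation}\label{3.6}
g_\pm=q_\pm\tau,\qquad q_--q_+=2\sin\theta .
\end{equation}
In $\varOmega_\pm$ we have $g=DP_\pm$, where $P_-=\varPi+\frac12\abs X^2$, $P_+=P_--2y$ and $\Delta P_\pm=n+1$.

For $z\in\gamma$ and $0<\lambda\le1$ we call $\gamma$ \emph{$\lambda$-regular at $z$}, if $\lambda^{-1}(\gamma-z)\cap B_1$ is contained in the graph, over the tangent line, of a function whose norm in $C^{2,\alpha}[-1,1]$ is at most $\frac1{10}$. The supremum of these $\lambda$ is denoted by $\lambda(z)$.

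\begin{lem}\label{L3.1}
Solutions are real analytic, and so are $P_\pm$ up to $\varGamma$.

Moreover, suppose that $q_\pm\ge0$ for $r\ge0$, let $\gamma$ be $\lambda$-regular at $z=(r,y)$, and let $\bar u$ be the mean of $u$ in the ball $B_\lambda(z)\subset\R^{n+1}$. Assume that $z=0$, or that $2\lambda\le r$ and $\lambda\abs{\bar u}\le Ar$. Then, after rescaling $B_\lambda(z)$ to $B_1$, the curve is bounded in $C^3$, and $u-\bar u$ is bounded in $C^2$ on either side of it, in the ball $B_{1/2}$ and by a constant $c(n,A)$.
\end{lem}

\begin{proof}
By \eqref{3.3} and the Schauder estimates for single layer potentials, the rescaled field $\bar u-u$ is bounded in $C^{1,\alpha}$ on either side in $B_{3/4}$. Its potentials $\phi_\pm$ satisfy on the interface
\begin{equation}\label{3.7}
\phi_--\phi_+=2y+\mathrm{const},\qquad \partial_N\phi_+=\partial_N\phi_-,\qquad\spd{g_+}N=0 .
\end{equation}
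We flatten the interface by means of a harmonic extension of its height over the tangent plane, treat this extension as a third unknown, and reflect one of the phases, cf.\ \cite{kns}. This gives an analytic elliptic system of three second order equations with the boundary conditions \eqref{3.7}. In terms of the variations $\dot\phi_\pm$ at a fixed point and the normal displacement $\sigma$, the principal part of the linearized problem is
\[
\Delta\dot\phi_\pm=0,\qquad \partial_N\dot\phi_\pm=q_\pm\partial_\tau\sigma,\qquad \dot\phi_--\dot\phi_+=2\sigma\cos\theta .
\]
A non-trivial decaying solution with tangential frequency $\eta$ exists only if
\begin{equation}\label{3.8}
2\cos\theta-i(q_++q_-)\spd\eta\tau/\abs\eta
\end{equation}
vanishes. Since $\cos\theta>0$, the complementing condition holds, and a $C^{2,\alpha}$-solution is analytic, see \cite{adn,kns}.

The Schauder estimates in \cite{adn} for the differentiated system give the asserted bounds, once the coefficients are bounded and the complementing condition is uniform. If $z=0$, this is clear, because $\abs{\tan\theta}\le\frac1{10}$ and $u(0)=0$. In the other case we work in the meridian plane. There $\Delta\phi_\pm=(n-1)\lambda u^r/r$ has bounded coefficients, and we divide the last condition in \eqref{3.7} by $1+q_+(z)$. Now $\eta$ is parallel to $\tau$, and $q_++q_-\ge2\abs{\sin\theta}$ by \eqref{3.6}. Thus the modulus of \eqref{3.8} is at least $\max(2,q_++q_-)$, which is the required uniformity.
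\end{proof}

\begin{definition}
A solution is \emph{admissible}, if the continuous functions $q_\pm/r$ are positive for $0\le r<\infty$.
\end{definition}

The trivial solution is admissible, since then $q_\pm=r$.

Set $V=g^r=r-u^r$, so that $V=q_\pm\cos\theta$ on $\gamma$. In either phase the function $v=V/r$ solves
\begin{equation}\label{3.9}
v_{rr}+\tfrac{n+1}rv_r+v_{yy}=0,
\end{equation}
i.e., it is harmonic in the corresponding domain of $\R^{n+2}\times\R$. Differentiating \eqref{3.6} we obtain on both sides of $\gamma$, omitting the subscripts, $P_{\tau\tau}=\partial_\tau q$ and $P_{\tau N}=q\kappa$, and hence
\begin{equation}\label{3.10}
\partial_NV=q\kappa\cos\theta-\big\{n+1-\partial_\tau q-(n-1)v\big\}\sin\theta .
\end{equation}

\begin{lem}\label{L3.3}
A solution with $q_\pm\ge0$ for $r\geq 0$ is admissible and satisfies $v>0$ in $\varOmega_\pm$. The admissible solutions are open and closed in $\mc F^{-1}(0)$.
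\end{lem}

\begin{proof}
The function $x_1v=D_1P_\pm$ is harmonic in $\varOmega_\pm\cap\{x_1>0\}$, non-negative on the boundary, and bounded from below by $-c\log(2+\abs X)$. The Phragm\'en--Lindel\"of principle for subdomains of a half-space yields $v\ge0$. By \eqref{3.2} $v$ does not vanish identically in either phase, hence $v>0$.

Suppose that $q_+=0$ at a point with $r>0$. Then $\partial_\tau q_+=0$ and $2\sin\theta=q_-\ge0$, and \eqref{3.10} gives $\partial_NV_+=-(n+1)\sin\theta\le0$, contradicting Hopf's lemma. If $q_-=0$, then $\sin\theta\le0$ and $\partial_NV_-\ge0$, which is impossible for the same reason.

Suppose that $v_+(0)=0$. Then $P_{rr}=0$ and $P_{yy}=n+1$ at the origin, where $P=P_+$. Differentiating the relation $P_y=k'P_r$ twice along $\gamma$ we find $\partial_yv_+(0)=-(n+1)k''(0)$. But $2k''(0)=v_-(0)-v_+(0)\ge0$ by \eqref{3.6}, and this contradicts Hopf's lemma for \eqref{3.9}. The case $v_-(0)=0$ is symmetric.

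Finally, if solutions converge in $E$, then $q_\pm/r$ converge locally uniformly, in view of Lemma~\ref{L2.2} and the estimates for single layer potentials, while $v\ge\frac12$ on $\gamma$ outside a fixed compact set by \eqref{3.2}. This proves openness, and closedness follows from the first assertion.
\end{proof}

\section{The a priori estimates}\label{S4}

In this section $k$ is admissible and $0\le s(k)\le S$. Constants depend only on $n$ and $S$ unless indicated otherwise. We set $\rho=\frac12\min(1,r)$.

\begin{lem}\label{L4.1}
The mean of $u$ in $B_\rho(X)$ is bounded by $c\log(2+\abs X)$, and
\begin{equation}\label{4.1}
\abs{k-sr}\le c\log(2+r).
\end{equation}
\end{lem}

\begin{proof}
Let $W(r,y)$ be the mean of $u^y(\cdot,y)$ in $\{\abs x<r\}$. Since $u$ is divergence free,
\begin{equation}\label{4.2}
rW_r=n(u^y-W),\qquad rW_y=-nu^r .
\end{equation}
In particular $W_y\ge-n$, because $V\ge0$.

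Let $r\le1$, and let $m(y)$ be the mean of $u^y$ in $B_1(ye)$. Fix $0\le\chi\in C_c^\infty(0,1)$ with integral $1$. Then
\[
\int W(r,y-t)\chi(t)\,dt-n\le W(r,y)\le\int W(r,y+t)\chi(t)\,dt+n .
\]
By \eqref{3.3} and Morrey's inequality, $\varPi$ differs in $B_2(ye)$ by at most $c$ from an affine function whose gradient is the mean of $D\varPi$. We insert $u^y=2\cdot1_{\varOmega_+}-\varPi_y$ and integrate by parts in $t$ to conclude $\abs{W(r,y)-m(y)}\le c$. Since $W(r,0)\to u^y(0)=0$ for $r\to0$, we get $\abs{m(0)}\le c$, and \eqref{3.3} then implies
\begin{equation}\label{4.3}
\abs{W(r,y)}\le c\log(2+r+\abs y).
\end{equation}
This estimate is also valid for $r\ge1$: by \eqref{4.2} and Morrey's inequality in the meridian plane, $\abs{W(r,y)}^4$ is at most $c$ times the mean of $\abs u^4$ in $B_{2r}(ye)$.

In a ball centred on the axis the mean of $u$ is vertical, and it is an average of values of $W$. Together with \eqref{3.3} this proves the first claim.

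Let $\bar k(r)$ be the mean of $k$ in $\{\abs x<r\}$, so that $r\bar k'=n(k-\bar k)$. The flux of $u$ through $\varGamma\cap\{\abs x<r\}$ equals its flux through the horizontal disc with the same boundary. Hence, by \eqref{1.3},
\begin{equation}\label{4.4}
w(r)\equiv W(r,k(r))=(n+1)\bar k-nk=\bar k-r\bar k' .
\end{equation}
Integrating from infinity we obtain
\[
k=sr+\tfrac{n+1}n\,r\int_r^\infty w(t)\,t^{-2}dt-\tfrac1n w(r).
\]
By \eqref{4.3} the finite number $A=\sup\abs k/(1+r)$ satisfies $A\le c+c\log(2+A)$. Thus $A\le c$, and \eqref{4.1} follows.
\end{proof}

\begin{thm}\label{T4.2}
There holds $\lambda(z)\ge c^{-1}\rho(z)$ for all $z\in\gamma$ with $r>0$.
\end{thm}

\begin{proof}
Otherwise there are solutions $k_j$ and points $\zeta_j\in\gamma_j$ with $\lambda(\zeta_j)/\rho_j\to0$, $\rho_j=\rho(\zeta_j)$. Choose $z_j=(r_j,y_j)\in\gamma_j\cap B_{\rho_j}(\zeta_j)$ such that $(\rho_j-\abs{z-\zeta_j})/\lambda(z)$ is at least half its supremum at $z=z_j$, and let $\lambda_j=\lambda(z_j)$. Then $\lambda_j/\rho_j\to0$, and for any $R$ and large $j$ we have $\lambda\ge\frac14\lambda_j$ in $\gamma_j\cap B_{R\lambda_j}(z_j)$.

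Let $\bar u_j$ be the mean of the velocity in $B_{\lambda_j}(z_j)$. By Lemma~\ref{L4.1} and \eqref{3.3},
\[
\abs{\bar u_j}\le c\log(2+r_j)+c\log(\rho_j/\lambda_j),
\]
so that $\lambda_j\abs{\bar u_j}/r_j\to0$. We dilate by $\lambda_j^{-1}$ about $z_j$ and apply Lemma~\ref{L3.1}. A subsequence of the curves converges in $C^{2,\alpha}_{\mathrm{loc}}$, with multiplicity one, to a properly embedded, possibly disconnected curve $\gamma_\infty$, which has the phase $\varOmega_+$ on its left and $\varOmega_-$ on its right. The fields $u_j-\bar u_j$ converge in $C^1_{\mathrm{loc}}$ on either side. It suffices to show that $\gamma_\infty$ is a single line, for then $\gamma_j$ is $2\lambda_j$-regular at $z_j$ for large $j$, contrary to the definition of $\lambda_j$.

\medskip
\emph{Case} 1: $\abs{z_j-\bar u_j}\to\infty$.

\medskip
A subsequence of $g_j/\abs{z_j-\bar u_j}$ converges to a constant unit vector, which by \eqref{3.6} and $q_\pm\ge0$ is the tangent of $\gamma_\infty$. Thus $\gamma_\infty$ consists of equally oriented parallel lines. Since the phases alternate, there is only one.

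\medskip
\emph{Case} 2: $z_j-\bar u_j$ converges.

\medskip
Then $g_j^r-ig_j^y$ converges to a function $G$, which is holomorphic off $\gamma_\infty$, because $\lambda_j$ and $\lambda_j/r_j$ tend to zero. By \eqref{3.3}, \eqref{3.6} and Lemma~\ref{L3.3} it satisfies the assumptions of the next lemma.
\end{proof}

\begin{lem}\label{L4.3}
Let $\gamma\subset\mathbb C$ be a non-empty, properly embedded $C^2$-curve, possibly disconnected, with tangent $e^{i\theta}$, $\abs\theta\le\frac\pi2$. Let its complement be the disjoint union of open sets $\varOmega_+$ and $\varOmega_-$ lying on its left and right, respectively. Let $G\in BMO$ be holomorphic in $\varOmega_\pm$ and $C^1$ up to $\gamma$ from either side, with
\[
\operatorname{Re}G\ge0,\qquad G_\pm=q_\pm e^{-i\theta},\qquad q_\pm\ge0,\qquad q_--q_+=2\sin\theta .
\]
Then $\gamma$ is a line.
\end{lem}

\begin{proof}
Write $G=qe^{-i\varTheta}$, $\abs\varTheta\le\frac\pi2$, and define
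\[
a=\big(q-2(\mp\sin\varTheta)^+\big)^+\qquad\text{in }\varOmega_\pm,
\]
where $t^+=\max(t,0)$. Both traces of $a$ are equal to $\min(q_+,q_-)$. Thus $a$ is continuous, $0\le a\le q$, and $a$ and $\varTheta$ are locally Lipschitz in $\{a>0\}$. In this set the Cauchy--Riemann equations give $da\wedge d\varTheta=dq\wedge d\varTheta=-q\abs{D\varTheta}^2dA$. Applying Stokes' theorem to $\phi^2(a-\epsilon)^+d\varTheta$, where $\phi$ is a cut-off function, and letting $\epsilon\to0$, we deduce
\begin{equation}
\int_{\{a>0\}}\phi^2q\abs{D\varTheta}^2\le4\int q\abs{D\phi}^2 .
\end{equation}
The mean of $q$ in $B_R$ is $O(\log R)$. Hence the right-hand side tends to zero for $R\to\infty$, if $\phi$ is the function $1-\log\log\abs z/\log\log R$ truncated to $[0,1]$. Thus $G$ is locally constant in $\{a>0\}\setminus\gamma$.

Suppose that $G$ is not constant in some component $\mc D$ of $\varOmega_\pm$. Then $\operatorname{Re}G>0$ and $a=0$ in $\mc D$. Since $G$ cannot vanish on a boundary arc, $q_\mp=0$ on $\partial\mc D$, and therefore $\abs{G\mp i}=1$ on $\partial\mc D$. The bounded harmonic function $\beta=\arg(G\mp i)$ then has vanishing normal derivative, so that $\int_{\mc D}\phi^2\abs{D\beta}^2\le\pi^2\int\abs{D\phi}^2\to0$; a contradiction.

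Hence $G$ is constant in every component, and $G_--G_+=i(e^{-2i\theta}-1)$ shows that $\gamma$ is a union of parallel lines. Two adjacent lines would have opposite orientations, i.e., $\theta=\frac\pi2$ and $\theta=-\frac\pi2$, and $G$ would vanish between them. On the far side of one of them we would then have $q_\pm=-2$, which is impossible.
\end{proof}

We can now exclude overturning.

\begin{lem}\label{L4.4}
There holds
\begin{equation}\label{4.6}
\abs u\le c\log(2+\abs X)\qquad\text{in }\R^{n+1},
\end{equation}
and for $r\ge\epsilon>0$
\begin{equation}\label{4.7}
\abs{k'-s}\le c(\epsilon)\frac{\log(2+r)}{1+r},\qquad\abs{k''}\le\frac{c(\epsilon)}{1+r}.
\end{equation}
\end{lem}

\begin{proof}
At points whose distance to $\varGamma$ is less than a small multiple of $\rho$, \eqref{4.6} follows from Lemma~\ref{L4.1}, Theorem~\ref{T4.2} and Lemma~\ref{L3.1}. At the other points we use Lemma~\ref{L4.1}, \eqref{3.3} and the mean value property. Lemma~\ref{L3.1} also gives $\abs{Du}\le c$ on $\gamma\cap\{r\ge1\}$. Since
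\[
k'=\frac{k-u^y}{r-u^r},\qquad q\kappa=-\spd{\partial_\tau u}N,
\]
the estimates \eqref{4.7} hold for $r\ge c$, in view of \eqref{4.1}. In the remaining range $\kappa$ is bounded, so that we only need a positive lower bound for $\cos\theta$.

Suppose there is none for a sequence of solutions. For each $R$ the arcs $\gamma_j\cap\{R^{-1}\le r\le R\}$ lie in a fixed compact set and are uniformly regular, hence they have bounded length. A subsequence of the $\gamma_j$ therefore converges in $\{r>0\}$ to a single embedded arc, which divides the half-plane into two domains and contains a point $z_0$ with $\abs\theta=\frac\pi2$. The fields converge in $C^1_{\mathrm{loc}}$ on either side. The limit $V$ is non-negative, and by \eqref{4.6} it is positive in both domains. As $V_\pm(z_0)=0$, Hopf's lemma yields
\begin{equation}\label{4.8}
\partial_NV_+(z_0)>0>\partial_NV_-(z_0).
\end{equation}
On the other hand, $\theta$ is extremal at $z_0$. Thus $\kappa=0$ and, by \eqref{3.6}, $\partial_\tau q_+=\partial_\tau q_-$ at this point. According to \eqref{3.10} the two derivatives in \eqref{4.8} then coincide; a contradiction.
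\end{proof}

\begin{thm}\label{T4.5}
For every $L$ the admissible solutions with $s\ge0$ and $\abs k\le Lr$ form a compact subset of $E$.
\end{thm}

\begin{proof}
The preceding estimates hold with $S=L$. We first bound $\lambda$ from below. For each solution $\inf_\gamma\lambda$ is positive by Theorem~\ref{T4.2}. Suppose that $\lambda_j=\inf_{\gamma_j}\lambda\to0$ for a sequence of solutions, and choose $z_j$ with $\lambda(z_j)\le2\lambda_j$. Theorem~\ref{T4.2} and the assumption $\abs k\le Lr$ imply $\abs{z_j}\le c\lambda_j$.

Dilate by $\lambda_j^{-1}$ about the origin. By Lemma~\ref{L3.1} and \eqref{4.6} a subsequence converges to a rotational hypersurface contained in $\{\abs y\le Lr\}$ and to a bounded, divergence free field $g$, which is a gradient in either phase and satisfies \eqref{3.6}. Let $\tilde W$ be the mean of $g^y$ over horizontal discs. It is bounded and continuous, and the relations \eqref{4.2} for the pair $(g,\tilde W)$ show that it solves \eqref{3.9} off the interface. Before the dilation the corresponding mean equals $(n+1)(k-\bar k)=O(r)$ on $\gamma_j$, see \eqref{4.4}, hence $\tilde W$ vanishes on the interface.

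Thus $\tilde W$ is a bounded harmonic function with zero boundary values in two open subsets of $\R^{n+3}$, each of which omits an open cone. It follows that $\tilde W=0$, $g=0$ and $\theta=0$, i.e., the limit is the hyperplane $\{y=0\}$. But then $\lambda(z_j)\ge3\lambda_j$ for large $j$; a contradiction.

Now let $k_j$ be any sequence in the set. The lower bound for $\lambda$, Lemma~\ref{L3.1} and Lemma~\ref{L4.4} provide uniform local $C^3$-bounds, and \eqref{4.7} holds for all $r\ge0$. After passing to a subsequence, $Dk_j$ converges uniformly, and $D^2k_j$ converges in $L^p$, being dominated by $c(1+r)^{-1}$. Consequently the singular integrals in \eqref{2.5} converge in $L^p$. So do the terms $Q$, since the estimate $\abs{\delta Dk_j}\le c\min(1,\abs{x-\xi}/(1+r))$ shows that they, too, are dominated by $c(1+r)^{-1}$. By the equation, $(r-U_j^r)k_j''$ converges in $L^p$. As the $U_j$ converge pointwise and obey \eqref{2.4}, $k_j$ converges in $E$. The limit is admissible by Lemma~\ref{L3.3}.
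\end{proof}

\section{The existence theorem}\label{S5}

\begin{lem}\label{L5.1}
The only admissible solution with $s=0$ is $k=0$.
\end{lem}

\begin{proof}
By \eqref{4.7} the integral $\mc M_0(x)=\int\spd K{\delta Dk}\,d\xi$ converges without renormalization, and splitting it at $\abs{x-\xi}=1$ and $\abs\xi=2r+2$ we see that it is $O(r^{-1/2})$. The function $\tilde k=k+\mc M_0(0)$ solves $\tilde k-r\tilde k'=\mc M_0$, hence
\[
\tilde k(r)=r\int_r^\infty\mc M_0(t)\,t^{-2}dt\to0\qquad\text{for }r\to\infty .
\]
We conclude with the maximum principle of C\'ordoba and Gancedo \cite{cg2}. At a positive maximum of $\tilde k$ the vanishing of \eqref{3.4} would give
\[
0<\tilde k=\mc M_0=-c_n\int\frac{\delta k}{\abs{X-\varXi}^{n+1}}\,d\xi\le0 .
\]
A negative minimum is excluded in the same way. Thus $k$ is constant, and $k(0)=0$.
\end{proof}

Let $\mc S\subset E$ be the set of admissible solutions with $s\ge0$, and let $\mc C$ be the component of $\mc S$ containing $0$. The parity argument below relies on Smale's theorem \cite{sm} that smooth Fredholm maps between separable Banach spaces are locally proper and have a dense set of regular values. For a unique and regular initial solution it can be found in \cite[Section 3]{ger}.

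\begin{thm}\label{T5.2}
The function $\sup_{r>0}\abs k/r$ is unbounded on $\mc C$.
\end{thm}

\begin{proof}
Assume the contrary. By Theorem~\ref{T4.5}, $\mc S$ is locally compact and $\mc C$ is compact. Hence $\mc C$ is contained in a compact, relatively open subset $\mc A$ of $\mc S$. By Lemma~\ref{L3.3}, $\mc A$ is also open in $\mc F^{-1}(0)\cap\{s\ge0\}$. Covering $\mc A$ by finitely many small balls we obtain an open set $O\supset\mc A$ such that $\mc F$ is proper on $\bar O$ and
\[
\mc F^{-1}(0)\cap\bar O\cap\{s\ge0\}=\mc A .
\]

Let $G_j\to0$ be regular values of $\mc F$, and consider the compact sets
\[
M_j=\mc F^{-1}(G_j)\cap\bar O\cap\{s\ge0\}.
\]
They can accumulate only on $\mc A$, so that $M_j\subset O$ for large $j$. By Lemma~\ref{L5.1} the points of $M_j\cap\{s=0\}$ converge to $0$. Since $(\mc F,s)$ is a diffeomorphism near $0$, there is exactly one such point for large $j$, and the curve $\mc F^{-1}(G_j)$ crosses $\{s=0\}$ transversally there. Thus $M_j$ is a compact one-dimensional manifold with a single boundary point, and no such manifold exists.
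\end{proof}

\section{Proof of Theorem \ref{T1}}

We take the set $\mc C$ of Section~\ref{S5}. It is connected in $E$, hence also in the norm $\sup\abs{Dk}$, and its elements are real analytic by Lemma~\ref{L3.1}. Assertions (i) and (iii) are contained in Lemma~\ref{L4.4} and Lemma~\ref{L5.1}.

The first part of (ii) is Theorem~\ref{T5.2}. The continuous function $\sup\abs{Dk}$ is then unbounded on $\mc C$ and vanishes at $k=0$, so it takes every value $L>0$. This proves the second part, because $Df(x,t)=Dk(x/t)$.

Finally, $s(\mc C)$ is an interval containing $0$. If it is unbounded, every $s>0$ is attained. If it is bounded, choose $k_j\in\mc C$ and $r_j$ with $\abs{k_j(r_j)}/r_j\to\infty$. Then $r_j\to0$ in view of \eqref{4.1}, which proves (iv).

\end{document}
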